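# Aging diffusion equation for random walks with unknown preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a continuous time random walk which is prepared in an unknown way and whose position is measured at a later time $t_1$. The standard aging diffusion equation for this situation assumes a uniform preparation. We ask whether another equation predicts the further evolution better for *every* preparation. For any lattice jump distribution with characteristic function $g_k$, and any waiting time density with a power-law tail, we show that such an equation exists if and only if $|1-g_k|^{-2}$ is integrable. This means $d\ge5$ for unbiased walks, $d\ge4$ for biased ones, and $d>2\mu$ for Lévy flights of index $\mu$. We construct the improved equation and express it through a single memory kernel. An equation of the same form is better in every dimension if the preparation is known to lie in a finite region. For subdiffusion we also find the exact bounds on the second memory term over all preparations. In one dimension the standard equation overestimates the mean squared displacement by less than a factor of two, and we give the sharp constant. In higher dimensions no such bound exists.

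## I. Introduction

Continuous time random walks (CTRW), and the fractional diffusion equations which follow from them, are the usual models of transport with long trapping times [1]. Such walks remember when they were started. If the observation begins a time $t_1$ after the preparation, the particles are caught in the middle of their waiting periods, and their further motion depends on $t_1$. This aging is well understood for the propagator [2], the counting statistics [3] and the scaling limits [4].

Zaburdaev and Sokolov [5] described aging by a transport equation for particles labeled at $t_1$. It contains a single memory kernel $M(t)$, and aging enters through a source proportional to $M(t+t_1)-M(t)$. We call it the standard aging equation. Its authors noted that it belongs to the ensemble with a uniform preparation, which they regarded as the natural guess when nothing is known. They showed that it is not exact for a point preparation, and left open how to predict the evolution from incomplete information.

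For a *known* preparation the problem is solved by the two-point distributions of Refs. [6,7] and by the semi-Markov theory of Ref. [8]. Recent work on age-structured equations [9] likewise takes the initial state as given. To our knowledge, it has not been determined how far the standard equation can be off when the preparation is unknown, or whether one can do better without knowing it.

We answer both questions. Our main result is a necessary and sufficient condition for the existence of an equation which outperforms the standard one for all preparations at once, together with a construction of this equation. The condition is that the paths of two independent walkers have a finite mean number of intersections.

The effect is a relative of Stein's paradox [10], which Brown connected with the transience of a diffusion [11]. The closest earlier result is due to Johnstone [12]. He showed that the unbiased estimate of the squared error of a Gaussian mean can be improved in five or more dimensions, by a term proportional to $|x|^{-2}$, and cannot be improved in four or fewer. From that work we take the idea of reducing the comparison to a quadratic differential inequality. Here the predicted object is a whole trajectory, the jump distribution is arbitrary, and the reduction is made in both directions.

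In Section II we obtain the aging equation for an arbitrary preparation. In Section III we derive sharp bounds on its second memory term. Section IV contains the main result, and Section V the conclusions.

## II. Master equation for an arbitrary preparation

### A. General considerations

Consider a decoupled CTRW on $\mathbb Z^d$ with waiting time density $\psi$ and jump distribution $g$, where $g(0)=0$. We write

$$P\phi(x)=\sum_y g(y)\phi(x+y),\qquad L=P^\dagger-1,$$

where $P^\dagger$ is the adjoint of $P$. Let $f_j$ be the density of the time of the $j$-th step. The memory kernel is the density of steps $M=\sum_{j\ge1}f_j$, with the Laplace transform $M_p=\psi_p/(1-\psi_p)$. A star denotes convolution.

The particles start at time zero from a distribution $\rho_0$, and $\rho(x,s)$ is their distribution at time $s\le t_1$. We denote by $X$ the position at $t_1$, by $\tau$ the forward waiting time, and by $N$ the number of steps before $t_1$. We assume $\bar N=\langle N\rangle>0$. Since $\Pr(N\ge j)\le e^{pt_1}\psi_p^{\,j}$ and $\psi_p\to0$ as $p\to\infty$, the tail of $N$ decays faster than any exponential.

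At $t_1$ some particles are labeled, with a probability which depends only on their position. Their profile is $\tilde n(x)$, and $n(x,t)$ is their density a time $t$ later. Let $\psi^{(1)}(\tau|x)$ be the density of $\tau$ given $X=x$. As in Ref. [5], the gain and loss currents obey

$$\dot n=j^+-j^-,\qquad j^+=P^\dagger j^-,\qquad j^-=\psi^{(1)}\tilde n+\psi*j^+ .$$

Eliminating $j^+$ in the Laplace domain gives $j_p^-=pM_pn_p+(m_p-M_p)\tilde n$, with $m_p=\psi_p^{(1)}/(1-\psi_p)$. Since $\dot n=Lj^-$,

$$\frac{\partial n}{\partial t}=L\left\{\frac{\partial}{\partial t}\int_0^tM(t-t')\,n(x,t')\,dt'+\big[m(t|x)-M(t)\big]\tilde n(x)\right\}.\tag{1}$$

Here $m(t|x)$ is the density of steps at time $t_1+t$ for a particle found at $x$. The standard equation is Eq. (1) with $m(t|x)=M(t+t_1)$.

### B. The second memory term

The indicator of being at $x$ at time $t_1$ equals its initial value plus its changes at the steps made before $t_1$. A step at time $s$ is a renewal. Whatever has happened up to and including this step, the mean density of steps at $t_1+t$ is $M(t+t_1-s)$. Multiplying the indicator by the density of steps and averaging, we get

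$$\rho(x,t_1)\,m(t|x)=M(t+t_1)\rho_0(x)+\int_0^{t_1}M(t+t_1-s)\,\partial_s\rho(x,s)\,ds.\tag{2}$$

Equations (1) and (2) hold for every preparation, and give the standard equation when $\partial_s\rho=0$. They restate in real space information contained in the two-point function of Ref. [6], and serve us as a tool.

Step number $j+1$ changes the distribution by $(P^\dagger)^jL\rho_0$. Hence $\partial_s\rho=\sum_{j\ge0}f_{j+1}(s)(P^\dagger)^jL\rho_0$, and

$$\rho(x,t_1)\big[m(t|x)-M(t+t_1)\big]=\sum_{j\ge0}\kappa_j(t)\,(P^\dagger)^jL\rho_0(x),\tag{3}$$

where $\kappa_j(t)=\int_0^{t_1}[M(t+t_1-s)-M(t+t_1)]f_{j+1}(s)\,ds$. The sum of these coefficients is

$$\kappa(t)=\int_0^{t_1}M(s)\big[M(t+t_1-s)-M(t+t_1)\big]\,ds.\tag{4}$$

This is the covariance of $N$ with the density of steps at $t_1+t$.

The function $\kappa$ vanishes for exponential waiting times, and is positive if $M$ is strictly decreasing. Moreover, *$\kappa\not\equiv0$ whenever $\psi$ has no finite exponential moment*, in particular for any power-law tail. To see this, let $\omega=M/\bar N$ on $[0,t_1]$ and $\omega=0$ elsewhere. If $\kappa\equiv0$, then $M-\omega*M$ vanishes beyond $t_1$, so that both $\omega_p$ and $M_p(1-\omega_p)$ are entire. Then $\psi_p=M_p/(1+M_p)$ is meromorphic near $p=0$, and it is analytic there because $\psi_p\to1$. The Laplace transform of a positive function is singular at its abscissa of convergence, so $\psi$ has an exponential moment.

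### C. Asymptotic form of the aging equation

For $\psi(t)\sim t^{-1-\gamma}$ with $0<\gamma<1$, and unbiased isotropic jumps of finite variance, the scaling limit is Brownian motion run with an inverse stable clock. We put $M(t)=t^{\gamma-1}/\Gamma(\gamma)$ and absorb all constants in the diffusion coefficient $K$.

Let $a$ be the age of the particle, i.e. the time between its last step and $t_1$. By Theorem 2.3 of Ref. [8], the joint density of $X$, $a$ and $\tau$ is

$$r(x,t_1-a)\,\frac{\gamma\,(a+\tau)^{-1-\gamma}}{\Gamma(1-\gamma)},\qquad r(x,z)=\int_0^\infty f_\nu(z)\,e^{\nu K\Delta}\rho_0(x)\,d\nu.\tag{5}$$

Here $f_\nu$ is the stable density with the Laplace transform $e^{-\nu p^\gamma}$, so that $r_p=(p^\gamma-K\Delta)^{-1}\rho_0$. After the time $\tau$ the process starts afresh.

Given $a$, the density of $\tau$ is $\gamma a^\gamma(a+\tau)^{-1-\gamma}$. The substitution $y=(t-\tau)/(a+\tau)$ gives

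$$\int_0^t\gamma a^\gamma(a+\tau)^{-1-\gamma}(t-\tau)^{\gamma-1}d\tau=\frac{t^\gamma}{t+a}.$$

The density of steps $m=\psi^{(1)}*M$ is therefore

$$m(t|x)=M(t)\left\langle\frac{t}{t+a}\right\rangle_x,\tag{6}$$

where the conditional density of the age is proportional to $r(x,t_1-a)a^{-\gamma}$. The labeled density obeys $pn_p=(1-\psi_p^{(1)})\tilde n+p^\gamma(p^\gamma-K\Delta)^{-1}\psi_p^{(1)}\tilde n$, which is the Laplace transform of

$$\frac{\partial n}{\partial t}=K\Delta\left\{{}_0D_t^{1-\gamma}n-\frac{t^{\gamma-1}}{\Gamma(\gamma)}\left\langle\frac{a}{t+a}\right\rangle_x\tilde n\right\}.\tag{7}$$

## III. Sharp bounds for subdiffusive walks

Let us find which second memory terms can occur in Eq. (7). In one dimension

$$r_p(x)=\frac{p^{-\gamma/2}}{2\sqrt K}\int\rho_0(dx_0)\,e^{-|x-x_0|p^{\gamma/2}/\sqrt K}.$$

The integral is the Laplace transform of a probability measure $H(dT)$, the law of the first passage time to $x$. Thus $r(x,z)$ is proportional to $\int H(dT)(z-T)_+^{\gamma/2-1}$. The age distribution is then the marginal of the weight $H(dT)(t_1-T-a)_+^{\gamma/2-1}a^{-\gamma}da$. It follows that

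$$a=(t_1-T)\chi,\tag{8}$$

where $\chi$ has the beta distribution with parameters $(1-\gamma,\gamma/2)$. The variable $T\in[0,t_1)$ is independent of $\chi$, and its law is proportional to $(t_1-T)^{-\gamma/2}H(dT)$.

The preparation enters only through $T$. Hence $0<a\le t_1\chi$, with equality on the right for a particle prepared at the point where it is found. By Euler's integral and Pfaff's transformation,

$$\left\langle\frac{t}{t+t_1\chi}\right\rangle={}_2F_1\!\left(1,1-\gamma;1-\tfrac\gamma2;-\tfrac{t_1}{t}\right)=\left(1+\tfrac{t_1}{t}\right)^{\gamma-1}{}_2F_1\!\left(-\tfrac\gamma2,1-\gamma;1-\tfrac\gamma2;\zeta\right),$$

where $\zeta=t_1/(t+t_1)$. Inserting this in Eq. (6), we find that *for every preparation, every position and all times*

$${}_2F_1\!\left(-\tfrac\gamma2,1-\gamma;1-\tfrac\gamma2;\zeta\right)\le\frac{m(t|x)}{M(t+t_1)}<\left(1+\frac{t_1}{t}\right)^{1-\gamma}.\tag{9}$$

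The lower bound is attained. The upper one is approached for a point preparation with $|x-x_0|\to\infty$. In that case $H$ is the law of $|x-x_0|^{2/\gamma}Z$ with a fixed stable variable $Z$, for which $-\ln\Pr(Z<z)\sim\mathrm{const}\cdot z^{-\gamma/(2-\gamma)}$ as $z\to0$ [13]. Therefore $H(T<t_1-\varepsilon)/H(T<t_1)\to0$ for every $\varepsilon>0$, and $a\to0$ in probability.

All terms of the hypergeometric series in Eq. (9), except the first, are negative. Its infimum is thus the value at $\zeta=1$, which by Gauss's formula is

$$c_\gamma=\frac{\Gamma(\gamma)\Gamma(1-\gamma/2)}{\Gamma(\gamma/2)}=\frac12\,\frac{\Gamma(1+\gamma)\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)\Gamma(1)}>\frac12.\tag{10}$$

The inequality follows from the logarithmic convexity of $\Gamma$. The mean squared displacement after the measurement is $2K\int_0^tm\,dt'$. So *in one dimension the true mean squared displacement is always at least $c_\gamma$ times the standard prediction*. The constant is approached as $t/t_1\to0$. It tends to $1/2$ as $\gamma\to0$, is about $0.60$ at $\gamma=1/2$, and tends to $1$ as $\gamma\to1$.

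The same two preparations are extremal for all absolute moments of the displacement. Indeed, $\tau$ equals $a$ times a fixed independent random variable, and the displacement has the law of $(t-\tau)_+^{\gamma/2}$ times another one.

For $d\ge2$ the upper bound $m<M(t)$ persists, but the lower one changes. Take a point preparation and let $x\to x_0$. By Eq. (5), the pair $(\nu,z)$ with $z=t_1-a$ has the weight

$$\nu^{-d/2}e^{-|x-x_0|^2/4K\nu}\,f_\nu(z)(t_1-z)^{-\gamma}.$$

The $z$-integral of the last two factors is integrable in $\nu$ and is bounded below for small $\nu$. Since $\nu^{-d/2}$ is not integrable at zero, the weight concentrates at $\nu=0$. For small $\nu$ the fraction coming from $z>\varepsilon$ is $O(\nu)$, because $f_\nu(z)\le\mathrm{const}\cdot\nu z^{-1-\gamma}$ [13]. Hence $a\to t_1$, its largest possible value, and

$$\inf\frac{m(t|x)}{M(t+t_1)}=\left(\frac{t}{t+t_1}\right)^\gamma,\qquad d\ge2.\tag{11}$$

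The overestimate is now unbounded as $t/t_1\to0$. The same distinction between $d=1$ and $d\ge2$ is known for the Harnack inequality for fractional diffusion [14].

## IV. Optimal prediction and the problem of aging ensembles

### A. The error of a prediction

We return to the lattice walk with general $\psi$ and $g$. Let $Y$ be the trajectory after $t_1$, measured from $X$. Its unconditional law $q_0$ does not depend on the preparation, and this is the law which the standard equation assigns to a particle found at any site. A rival prediction assigns a law $q(\cdot|x)$ to each site. It may depend on $\psi$, $g$ and $t_1$, but not on $\rho_0$.

We define the error $\mathcal E[q]$ as the relative entropy of the true conditional law of $Y$ with respect to $q(\cdot|X)$, averaged over $X$. Given $N$, the variables $X$ and $Y$ are independent. Thus $\mathcal E[q_0]$, which is their mutual information, is bounded by the entropy of $N$ and is finite.

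Let $\ell(x,Y)$ be the density with respect to $q_0$ of the absolutely continuous part of $q(\cdot|x)$. Then

$$\mathcal E[q_0]-\mathcal E[q]=\sum_{x_0}\rho_0(x_0)\,\mathcal I(x_0),\qquad\mathcal I(x_0)=\langle\ln\ell(X,Y)\rangle_{x_0},\tag{12}$$

where the average is over walks started at $x_0$. A prediction is better for every preparation exactly when the gain $\mathcal I$ is positive at every site.

We need two tools. The first is an identity. Let $\xi(x,Y)$ have a second moment which is bounded in $x$, and put

$$\bar\xi(x)=\langle\xi(x,Y)\rangle,\qquad b_j(x)=\mathrm{Cov}\big[\xi(x,Y),1_{N>j}\big],\qquad A=\sum_j\Pr(N=j)P^j .$$

Conditioning on $N$ gives $\langle\xi(X,Y)\rangle_{x_0}=\sum_jP^j\langle\xi(\cdot,Y)1_{N=j}\rangle(x_0)$. We have $\langle\xi\,1_{N=j}\rangle=\Pr(N=j)\bar\xi+b_{j-1}-b_j$, with $b_{-1}=0$. Summation by parts yields

$$\langle\xi(X,Y)\rangle_{x_0}=\big[A\bar\xi+(1-P)w\big](x_0),\qquad w=-\sum_{j\ge0}P^jb_j.\tag{13}$$

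The second tool is a smoothing operator. For each $\eta>0$ there is a convolution $D$ with a strictly positive normalized kernel such that

$$e^{-\eta}D\phi\le PD\phi\le e^{\eta}D\phi\qquad\text{for all bounded }\phi\ge0.\tag{14}$$

To construct it, let $E(x)=e^{-|x|/R}$. Then $PE\ge E\sum_yg(y)e^{-|y|/R}\ge e^{-\eta}E$ for large $R$. The kernel $E'=\sum_je^{-j\eta}P^jE$ inherits this lower bound, and also obeys $PE'=e^\eta(E'-E)\le e^\eta E'$. Normalizing $E'$ gives $D$, which commutes with $P$.

### B. A nonlinear inequality

Let $\delta$ be the indicator of the origin. Put $G_\lambda=\sum_j\lambda^jP^j\delta$, and let $G=G_1$ be the lattice Green's function. The mean number of intersections of two independent paths from the origin is

$$B=\sum_xG(x)^2=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{|1-g_k|^2}.\tag{15}$$

The second equality is the limit $\lambda\to1$ of Parseval's identity for $G_\lambda$. The limit is justified by $|1-\lambda g_k|\ge\lambda|1-g_k|$ if the integral is finite, and by Fatou's lemma otherwise.

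We now show that *the inequality*

$$(1-P)u\ge u^2\tag{16}$$

*has a bounded solution other than $u=0$ if and only if $B<\infty$.* For reversible walks on locally finite graphs the necessity is known, as is a converse under further conditions on $G$ [15]. Since we allow bias and long jumps, we give a direct proof.

Let $B<\infty$. Starting from $v_0=0$, define the increasing sequence

$$v_{i+1}=\frac{\delta}{4B}+(G*v_i)^2 .$$

Young's inequality gives $\|v_{i+1}\|_1\le1/(4B)+B\|v_i\|_1^2$, so $\|v_i\|_1\le1/(2B)$ by induction. The limit $v_\infty$ is summable, and $u=G*v_\infty$ is bounded, nonzero, and obeys $(1-P)u=v_\infty\ge u^2$.

Conversely, let $u\not\equiv0$ be a bounded solution. Iteration gives $u\ge P^ju+\sum_{i<j}P^iu^2$. The series therefore converges, and $|P^ju|\le(P^ju^2)^{1/2}\to0$. Hence $u\ge G*u^2\ge u^2$, and $0\le u\le1$. After a translation $u(0)>0$. Then $u\ge u(0)^2G$, so that $G(0)\le1/u(0)$, and $u>0$ wherever $G>0$.

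We next use the ratio of two supersolutions, a device of Brezis and Cabré [16]. Put $V=G_\lambda$ with $\lambda<1$, $U=u+\varepsilon$ with $\varepsilon>0$, and $\theta=V/U$. For any two sites,

$$V(x')^2/U(x')\ge2\theta(x)V(x')-\theta(x)^2U(x'),$$

with equality at $x'=x$. We average over one jump from $x$ and use $(1-P)V\le\delta$ to get

$$(1-P)\frac{V^2}{U}\le2\theta\,(1-P)V-\theta^2(1-P)u\le2\theta\,\delta-\theta^2u^2 .$$

The left side sums to zero, because $V^2/U$ is summable. Thus $\sum_x\theta^2u^2\le2\theta(0)\le2/u(0)^2$. Letting $\varepsilon\to0$ and $\lambda\to1$ gives $B\le2/u(0)^2<\infty$.

### C. The improved aging equation

Suppose that $B<\infty$ and $\kappa\not\equiv0$. Let $u_0$ be a nonzero bounded solution of Eq. (16), and put $u=\epsilon Du_0$ and $v=(1-P)u$. Since $Du_0^2\ge(Du_0)^2$, Eq. (14) gives

$$0<u\le\epsilon,\qquad u^2\le\epsilon v,\qquad e^{-\eta}v\le Pv\le e^\eta v.\tag{17}$$

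Only these properties of $u$ will be used. Both $\epsilon$ and $\eta$ can be as small as we wish.

Define $h(\tau)=\langle N|\tau\rangle-\bar N$. Given $\tau$, the future is independent of $N$. The covariance of $h$ with the density of steps at $t_1+t$ is therefore $\kappa(t)$, and in particular $h\not\equiv0$.

The function $h$ is bounded if

$$M*M\le CM\quad\text{on }[0,t_1]\tag{18}$$

for some $C$. Indeed, if the last step occurred at $z$, the mean of $N$ is $\sum_jjf_j(z)/M(z)=1+(M*M)(z)/M(z)$, and $\langle N|\tau\rangle$ is an average of such values and of zero. Condition (18) holds, for instance, if $\psi$ is bounded above and away from zero on $[0,t_1]$. If $h$ is unbounded, we cut it off at a high level and subtract the mean. In either case we have a bounded $h$ with $\langle h\rangle=0$ and $\beta=\langle hN\rangle>0$.

For a particle found at $x$ we now predict an ordinary CTRW whose first waiting time has the density

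$$\psi^{(1)}(\tau)\,\big[1-u(x)h(\tau)\big],$$

where $\psi^{(1)}(\tau)$ is the standard forward waiting time density. With $h_{\max}=\sup|h|$ and $\epsilon h_{\max}\le1/2$, this is positive and normalized, and $\ell=1-uh$.

We use $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, and Eq. (13) with $\xi=-uh$. Writing $\beta_j=\langle h\,1_{N>j}\rangle$, so that $\sum_j\beta_j=\beta$, we obtain from Eq. (17)

$$\mathcal I\ge\sum_j\beta_jP^jv-h_{\max}^2Au^2\ge\Big[\beta-\sum_j|\beta_j|(e^{j\eta}-1)-\epsilon h_{\max}^2\langle e^{\eta N}\rangle\Big]v.\tag{19}$$

Since $|\beta_j|\le h_{\max}\Pr(N>j)$, the bracket exceeds $\beta/2$ for small $\eta$ and $\epsilon$. Thus $\mathcal I\ge\beta v/2>0$ at every site: *the new prediction is strictly better than the standard one for every preparation.*

Under condition (18) its density of steps is $M(t+t_1)-u(x)\kappa(t)$, and Eq. (1) becomes

$$\boxed{\;\frac{\partial n}{\partial t}=L\left\{\frac{\partial}{\partial t}\int_0^tM(t-t')\,n\,dt'+\big[M(t+t_1)-M(t)-u(x)\kappa(t)\big]\tilde n(x)\right\}.\;}\tag{20}$$

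By Eq. (4), all temporal coefficients are still expressed through the one kernel $M$.

For the nearest-neighbor walk $u$ can be given in closed form. With $\sigma=R^2+|x|^2$ one finds, uniformly in $x$,

$$(1-P)\frac1\sigma=\frac1\sigma-\frac1d\sum_{i=1}^d\frac{\sigma+1}{(\sigma+1)^2-4x_i^2}=\frac1{\sigma^2}\left[1-\frac{4|x|^2}{d\,\sigma}+O(R^{-2})\right].$$

For $d\ge5$ and large $R$ the bracket exceeds $1/6$, and the whole expression changes by a factor $1+O(1/R)$ between neighbors. Hence $u=\epsilon/[6(R^2+|x|^2)]$ satisfies Eq. (17). The origin of coordinates is arbitrary.

The improvement is also seen in the memory term itself. Assume Eq. (18), and let $M$ be nonincreasing. The latter holds whenever $\psi$ has a decreasing hazard rate [17], so both assumptions cover the density $\gamma/[t_0(1+t/t_0)^{1+\gamma}]$ used in Ref. [5]. Then $\kappa_j\ge0$, and $\sum_jjf_{j+1}=M*M$ gives $\sum_jj\kappa_j\le C\kappa$. Integration by parts in Eq. (2) shows that $0\le m\le M(t)$.

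Consider the mean squared error $\sum_x\rho(x,t_1)[\hat m(t|x)-m(t|x)]^2$ of a predicted density of steps $\hat m$. By Eq. (3), passing from the standard equation to Eq. (20) lowers it by

$$\sum_{x_0}\rho_0\Big[2\kappa\sum_j\kappa_jP^jv-\kappa^2Au^2\Big]\ge\kappa^2\big[2(1-\eta C)-\epsilon\langle e^{\eta N}\rangle\big]\sum_{x_0}\rho_0v\ge\kappa(t)^2\sum_{x_0}\rho_0v,\tag{21}$$

for small $\eta$ and $\epsilon$ which do not depend on $t$. One choice of $u$ therefore works *for all preparations and all times*. For unbiased jumps of finite variance, the same calculation with $m$, $\kappa_j$ and $\kappa$ integrated over $t$ applies to the mean squared displacement.

Finally, let $B$ be arbitrary, but suppose that the preparation is known to lie in a finite set. Take $u=\epsilon DG_\lambda$, so that $v=\epsilon D[\delta-(1-\lambda)PG_\lambda]$. By dominated convergence,

$$\sup_x\,(1-\lambda)G_\lambda(x)\le\int\frac{d^dk}{(2\pi)^d}\frac{1-\lambda}{|1-\lambda g_k|}\to0\qquad(\lambda\to1).$$

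For small $\eta$, Eq. (14) then gives $\sum_j\beta_jP^jv\ge\epsilon[\beta D\delta/2-o(1)]$. This is positive on the finite set once $\lambda$ is close to one. The remaining term in the first inequality of Eq. (19) is $O(\epsilon^2)$. Hence *in every dimension, a prediction of the same form is strictly better for all preparations in a given finite region.*

### D. Optimality below the critical dimension

Consider now an arbitrary prediction $q$. Put $\xi=\sqrt\ell-1$ and $F(x)=\langle\xi(x,Y)^2\rangle$. From $\langle\ell(x,Y)\rangle\le1$ we get $F\le2$ and $2\bar\xi\le-F$. Since $\ln\ell\le2\xi$, Eq. (13) gives

$$\mathcal I\le2(1-P)w-AF,\qquad|b_j|\le\sqrt{F\,\Pr(N>j)}.\tag{22}$$

In particular $w$ is bounded.

Suppose that $q$ is nowhere worse than $q_0$, i.e. $\mathcal I\ge0$. We apply the operator $D$ with $\eta=1$. Equation (14) implies

$$|Dw|\le c_1D\sqrt F\le c_1\sqrt{DF},\qquad DAF\ge c_2DF,$$

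where $c_1=\sum_je^j\sqrt{\Pr(N>j)}<\infty$ and $c_2=\langle e^{-N}\rangle>0$. Therefore

$$2(1-P)Dw\ge c_2DF\ge\frac{c_2}{c_1^2}\,(Dw)^2,\tag{23}$$

and $u=c_2Dw/(2c_1^2)$ is a bounded solution of Eq. (16).

If $B=\infty$, this solution vanishes. Equation (23) then gives $DF=0$, so that $F=0$ and $q=q_0$. This argument uses no assumption on $\kappa$, and it remains valid if $Y$ is replaced by any function of the trajectory, such as the displacement at one time.

Together with Sec. IV C, this proves our main result.

*Let $g$ be any jump distribution on $\mathbb Z^d$, and let $\kappa\not\equiv0$. A prediction which is better than the standard aging equation for every preparation exists if and only if $B<\infty$. If $B=\infty$, every other prediction is strictly worse for some point preparation.*

When the jumps generate the lattice, $g_k=1$ only at $k=0$, and the criterion is decided by small $k$:

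| Walk | Order of $\lvert1-g_k\rvert$ | Improvement exists for |
|---|---|---|
| Unbiased, finite variance | $k^2$ | $d\ge5$ |
| Biased, finite variance | $\lvert k_\parallel\rvert+k^2$ | $d\ge4$ |
| Symmetric Lévy flight, $0<\mu<2$ | $\lvert k\rvert^\mu$ | $d>2\mu$ |

For Lévy flights the effect thus occurs in three dimensions when $\mu<3/2$, and in one dimension when $\mu<1/2$.

The gain can never be bounded away from zero. At sites where the bounded function $w$ approaches its infimum, $(1-P)w$ is smaller than any given positive number. Hence $\inf\mathcal I\le0$ by Eq. (22). The error of $q_0$ is the same for all point preparations and, by convexity of the mutual information, is largest for them. The standard equation therefore minimizes the worst-case error in every dimension, even where Eq. (20) beats it for each individual preparation.

## V. Conclusions

We have determined when the aging diffusion equation of Ref. [5] can be improved without knowing how the system was prepared. This is possible exactly when the integral (15) converges. The improved equation (20) differs from the standard one by a single term built from the same memory kernel. When the integral diverges, no prediction is better for all preparations, but an improvement is again possible once the preparation is known to lie in a finite region.

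For subdiffusion we have also found the sharp bounds (9) and (11) on the second memory term. In one dimension the true mean squared displacement never falls below the fraction $\Gamma(\gamma)\Gamma(1-\gamma/2)/\Gamma(\gamma/2)$ of the standard prediction.

The criterion is proved for lattice walks, and the bounds for the scaling limit. The gain achieved by Eq. (20) is small, and we do not claim that our choice of $u$ is the best one. Prediction from a noisy measurement of the whole density profile is not treated here.
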